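\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\defeq}{\vcentcolon=}
\newcommand{\distto}{\stackrel{\mathrm{d}}{\to}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Surv}{\mathcal{S}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
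\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Free field fluctuations of the branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 60J80. Secondary: 60F05, 60G52, 60G60}
\keywords{Biggins' martingale; branching random walk; Cauchy transform; Gaussian free field; stable distribution}

\begin{abstract}
Let $Z_n(x)$ be the number of $n$th generation particles of a supercritical branching random walk that lie in $[x,x+1)$. Along rays on which this number grows exponentially, we subtract from it an explicit integral of limits of Biggins' martingales at complex parameters. Under moment and transversality conditions, we find the limit law of the remainder. If the variance is finite, the remainder is Gaussian of order $(Z_n(x)\log n)^{1/2}$. As a function of time and space it is a sum of plane waves whose amplitudes converge to complex two-dimensional Gaussian free fields. For offspring in the domain of normal attraction of an $\alpha$-stable law, the order is $Z_n(x)^{1/\alpha}n^{1/\alpha-1/2}$ and the amplitudes converge to Cauchy transforms of a stable noise. For lattice walks with bounded steps, the Gaussian limits hold conditionally on all particle numbers outside a space-time window, so that no centering by tail variables leaves a smaller remainder.
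\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

The most basic observable of a branching random walk is the number of its particles near a given point. Biggins \cite{Biggins:1979,Biggins:1992} showed that, to first order, this number is its expectation times the limit of an additive martingale. His theorem has been refined to expansions in powers of $n^{-1/2}$, where $n$ is the generation. The error bounds in these expansions are smaller than the number of particles by a power of $n$. The noise created by reproduction is exponentially smaller than that.

For the martingales, limit theorems at the level of the noise are known. The limits are Gaussian under second moments \cite{Iksanov+Kabluchko:2016} and, as Iksanov, Kolesko and Meiners \cite{IKM:2019} proved, stable under power tails. To our knowledge, no such theorem is available for the particle numbers themselves. The obstacle is that a continuum of martingales contributes more than the noise does, and all of them must be removed first.

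In this paper we remove them and identify the fluctuations that remain, in both the Gaussian and the stable case. The fluctuations are larger than those of a sum of independent variables, and they have long-range correlations in time and space. They are governed by a Cauchy--Riemann equation driven by white noise. In particular, the two-dimensional Gaussian free field appears as a scaling limit of the particle numbers of the one-dimensional branching random walk.

\subsection{Model description}

Let $\cZ=\sum_{j=1}^N\delta_{X_j}$ be a point process on $\R$ with intensity measure $\mu$ and $\E[N]>1$. The population starts from one particle at the origin. Each particle $u$ carries an independent copy $\cZ(u)$ of $\cZ$, which lists the displacements of its children. We write $|u|$ for the generation of $u$ and $S(u)$ for its position. Further, $\F_n\defeq\sigma(\cZ(u):|u|<n)$, and $\Surv$ is the event of survival. Our object of study is
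\[
Z_n(x)\defeq\#\{u:|u|=n,\ x\le S(u)<x+1\},\qquad x\in\G,
\]
in one of the following two cases.
\begin{itemize}
\item \emph{Lattice case.} The measure $\mu$ is concentrated on $\Z$, but not on a coset of a proper subgroup. We put $\G\defeq\Z$, $\hat\G\defeq\R/2\pi\Z$ and $h(\lambda)\defeq1$.
\item \emph{Continuous case.} The measure $\mu$ has a density. We put $\G\defeq\hat\G\defeq\R$ and $h(\lambda)\defeq\int_0^1e^{\lambda y}\,\dd y$.
\end{itemize}
Space-time is $\X\defeq\Z\times\G$. Integrals over $\Z$ are sums.

For $\lambda\in\C$, let $m(\lambda)\defeq\int e^{-\lambda x}\mu(\dd x)$ whenever the integral converges absolutely. If $m(\lambda)\neq0$, then
\[
W_n(\lambda)\defeq m(\lambda)^{-n}\sum_{|u|=n}e^{-\lambda S(u)},\qquad n\in\N_0,
\]
is \emph{Biggins' martingale}. Its limit, if it exists, is denoted by $W(\lambda)$.

\subsection{The main results}

Fix $\alpha\in(1,2]$ and $\theta\in\R$, and put
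\[
\psi(\eta)\defeq\frac{m(\theta+\imag\eta)}{m(\alpha\theta)^{1/\alpha}},
\qquad D\defeq\{\eta\in\hat\G:|\psi(\eta)|>1\}.
\]
We make the following assumptions.
\begin{itemize}
\item[(A1)] The function $m$ is finite near $\theta$ and near $\alpha\theta$. For some $\gamma\in(1,2]$, we have $\E[W_1(\alpha\theta)^\gamma]<\infty$ and $m(\gamma\alpha\theta)<m(\alpha\theta)^\gamma$.
\item[(A2)] The variable $Q\defeq1+\sum_j(1+X_j^2)e^{-\theta X_j}$ satisfies $\E[Q^2]<\infty$ if $\alpha=2$, and $\Prob(Q>x)=O(x^{-\alpha})$ if $\alpha<2$.
\item[(A3)] The equation $|\psi(\eta)|=1$ has a solution, and the derivative of $|\psi|$ is nonzero at every solution.
\end{itemize}
Condition (A1) is the usual condition for $W_n(\alpha\theta)$ to converge in $L_\gamma$ to a limit that is positive a.s.\ on $\Surv$, see \cite{Biggins:1977,Biggins:1992}. The associated velocity and variance are
\[
a\defeq-(\log m)'(\alpha\theta),\qquad s^2\defeq(\log m)''(\alpha\theta).
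\]
The convex function $t\mapsto\log m(t\alpha\theta)-t\log m(\alpha\theta)$ vanishes at $1$ and is negative at $\gamma$. Hence $0\in D$ and $I\defeq\log m(\alpha\theta)+\alpha\theta a>0$. The number $I$ is the growth rate of the population along the ray of velocity $a$. Apart from moment conditions, (A1) requires only that this rate be positive.

In the continuous case, $\psi$ vanishes at infinity, so the equation in (A3) always has a solution. In both cases, (A3) implies that there are finitely many solutions $\pm\eta_1,\ldots,\pm\eta_q$, where $\eta_l>0$, and $\eta_l<\pi$ in the lattice case. Put $\lambda_l\defeq\theta+\imag\eta_l$ and
\begin{equation}\label{eq:constants}
\tau_l\defeq\frac{m'(\lambda_l)}{m(\lambda_l)},\qquad
c_l\defeq\frac{\imag\sign(\Imag\tau_l)h(\lambda_l)}{2\pi},\qquad
V_l\defeq W_1(\lambda_l)-1.
\end{equation}
Note that $\Imag\tau_l=-|\psi|'(\eta_l)\neq0$. Thus each $l$ determines a complex coordinate $w_l$ on $\R^2$ and a plane wave $\omega_l$ on $\X$:
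\[
w_l(t,y)\defeq y+\tau_lt,\qquad \omega_l(k,x)\defeq\psi(\eta_l)^ke^{\imag\eta_lx}.
\]
The last assumption is the tail condition of \cite{IKM:2019} for the vector $V=(V_1,\ldots,V_q)$.
\begin{itemize}
\item[(A4)] If $\alpha<2$, then $x^\alpha\,\Prob(|V|>x,\,V/|V|\in\cdot)$ converges weakly to a nonzero finite measure $\Gamma$ as $x\to\infty$.
\end{itemize}
For $z\in\C^q$, write $z\cdot V=\sum_lz_lV_l$. Since $V$ is centered, the classical theory of domains of attraction gives
\begin{equation}\label{eq:Psi0}
1-\E\big[e^{\imag\Real(z\cdot V)}\big]=\Psi_0(z)+o(|z|^\alpha)\quad\text{as }z\to0,
\end{equation}
where $\Psi_0$ is continuous and positively homogeneous of degree $\alpha$. Namely, $\Psi_0(z)=\frac12\E[(\Real(z\cdot V))^2]$ if $\alpha=2$, and otherwise
\[
\Psi_0(z)=\iint_0^\infty\big(1-e^{\imag t\Real(z\cdot v)}+\imag t\Real(z\cdot v)\big)\,\alpha t^{-\alpha-1}\,\dd t\,\Gamma(\dd v).
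\]
Let $\U$ be the closure of the range of $\omega=(\omega_1,\ldots,\omega_q)$, a compact group under coordinatewise multiplication. Let $\Psi(z)$ be the average of $\Psi_0(uz)$ over $u\in\U$ with respect to Haar measure. The characters $\omega_l\omega_j$, and $\omega_l\bar\omega_j$ for $l\ne j$, are nontrivial. Therefore
\begin{equation}\label{eq:Psi Gaussian}
\Psi(z)=\tfrac14\textstyle\sum_l|z_l|^2\,\E[|V_l|^2]\qquad\text{if }\alpha=2.
\end{equation}

We can now define the centering. It is
\begin{equation}\label{eq:H}
H_n(x)\defeq\frac1{2\pi}\int_DW(\lambda)\,m(\lambda)^ne^{\lambda x}h(\lambda)\,\dd\eta,\qquad\lambda=\theta+\imag\eta.
\end{equation}
Theorem \ref{Thm:representation} below shows that it is well defined. Throughout, $x_n\in\G$ is a sequence with $x_n=an+o(\sqrt n)$, and
\[
o_n\defeq(n,x_n),\qquad\kappa_n\defeq(2\pi s^2n)^{-1/2},\qquad
M_n\defeq\kappa_n\,m(\alpha\theta)^ne^{\alpha\theta x_n}=e^{In+o(n)}.
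\]
Biggins' theorem says that $Z_n(x_n)/M_n\to h(\alpha\theta)W(\alpha\theta)$. In the next two theorems the convergence holds jointly with $W(\alpha\theta)$, and $\cN$, $U$ and $\Phi$ are independent of $W(\alpha\theta)$.

\begin{Theorem}\label{Thm:one point}
Suppose that (A1)--(A4) hold.
\begin{itemize}
\item[(a)] If $\alpha=2$, then, with $\cN$ standard normal,
\[
\frac{Z_n(x_n)-H_n(x_n)}{(M_n\log n)^{1/2}}\distto\sigma W(2\theta)^{1/2}\cN\quad\text{as }n\to\infty,
\]
where
\[
\sigma^2\defeq\sum_{l=1}^q\sigma_l^2,\qquad\sigma_l^2\defeq\frac{|h(\lambda_l)|^2\,\E[|V_l|^2]}{2\pi|\Imag\tau_l|}.
\]
\item[(b)] If $\alpha<2$, then
\[
\frac{Z_n(x_n)-H_n(x_n)}{M_n^{1/\alpha}n^{1/\alpha-1/2}}\distto W(\alpha\theta)^{1/\alpha}U\quad\text{as }n\to\infty,
\]
where $U$ is strictly $\alpha$-stable. With $\varrho(t,y)\defeq\exp(-(y-at)^2/(2s^2))$,
\[
\E\big[e^{\imag\xi U}\big]=\exp\bigg(-\int_{\R^2}\Psi\Big(\Big(\frac{-2\xi c_l}{w_l(v)}\Big)_{l\le q}\Big)\varrho(v)\,\dd v\bigg),\qquad\xi\in\R.
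\]
\end{itemize}
\end{Theorem}

Next, we view the remainder as a field on space-time. For $p=(k,x)\in\N_0\times\G$, let
\[
R(p)\defeq m(\alpha\theta)^{-k/\alpha}e^{-\theta x}\big(Z_k(x)-H_k(x)\big).
\]
Fix $\beta\in(0,\frac12]$, and put $r_n\defeq n^\beta$ and $b_n\defeq(\kappa_nr_n^{2-\alpha})^{1/\alpha}$. A \emph{test function} is a smooth, compactly supported $g:\R^2\to\C$, which is required to have integral zero if $\beta<\frac12$. The amplitude of the $l$th wave in $R$, seen at scale $r_n$ around $o_n$, is
\[
\Phi_{n,l}(g)\defeq\frac1{b_nr_n^2}\int_\X g\Big(\frac{p-o_n}{r_n}\Big)\,\bar\omega_l(p)R(p)\,\dd p.
\]
Denote the Cauchy transform of $g$ in the coordinate $w_l$ by
\[
\cC_lg(v)\defeq\int_{\R^2}\frac{g(v')}{w_l(v'-v)}\,\dd v'.
\]
Finally, let $\varrho_\beta\defeq\varrho$ if $\beta=\frac12$, and $\varrho_\beta\defeq1$ if $\beta<\frac12$.

\begin{Theorem}\label{Thm:field}
Suppose that (A1)--(A4) hold. Then the finite-dimensional distributions of $(\Phi_{n,l}(g))_{l,g}$ converge to those of $W(\alpha\theta)^{1/\alpha}(\Phi_l(g))_{l,g}$, where each $\Phi_l$ is linear and
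\begin{equation}\label{eq:limit field}
\E\Big[\exp\Big(\imag\Real\sum_{l=1}^q\Phi_l(g_l)\Big)\Big]
=\exp\bigg(-\int_{\R^2}\Psi\big((c_l\,\cC_lg_l(v))_{l\le q}\big)\varrho_\beta(v)\,\dd v\bigg).
\end{equation}
If $\alpha=2$ and $\beta<\frac12$, then $\Phi_1,\ldots,\Phi_q$ are independent complex Gaussian free fields on the plane. That is, they are circularly symmetric Gaussian, and
\begin{equation}\label{eq:GFF}
\E\big[|\Phi_l(g)|^2\big]=\sigma_l^2\iint g(v)\bar g(v')\log\frac1{|w_l(v)-w_l(v')|}\,\dd v\,\dd v'.
\end{equation}
\end{Theorem}

One may suspect that the logarithm and the free field are produced by the particular centering \eqref{eq:H}. Our third result rules this out for lattice walks. Let
\[
\cG_n\defeq\sigma\big(Z_k(x):|(k,x)-o_n|\ge\sqrt n\big).
\]
This $\sigma$-algebra contains the tail $\sigma$-algebra of $(Z_k(\cdot))_{k\in\N_0}$. In particular, all the limits $W(\lambda)$ are $\cG_n$-measurable.

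\begin{Theorem}\label{Thm:conditional}
Consider the lattice case with bounded displacements and $\E[N^3]<\infty$. Suppose that (A1)--(A3) hold with $\alpha=2$. Then Theorem \ref{Thm:one point}(a), and Theorem \ref{Thm:field} for $\beta<\frac12$, hold conditionally on $\cG_n$. More precisely, the conditional laws given $\cG_n$ converge weakly, in probability, to the conditional laws of the limits given $W(2\theta)$.
\end{Theorem}

Among intervals of a given length, the centered one has the largest Gaussian measure. Since $H_n(x_n)$ is $\cG_n$-measurable and $Z_n(x_n)/M_n\to W(2\theta)$, the centering \eqref{eq:H} is optimal in the following sense.

\begin{Cor}
Under the assumptions of Theorem \ref{Thm:conditional}, let $\sigma>0$. For all $\cG_n$-measurable random variables $A_n$ and all $t>0$,
\[
\limsup_{n\to\infty}\Prob\Big(|Z_n(x_n)-A_n|\le t\sqrt{Z_n(x_n)\log n}\ \Big|\ \Surv\Big)\le\Prob(\sigma|\cN|\le t),
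\]
with equality for $A_n=H_n(x_n)$.
\end{Cor}

\begin{Rem}
We have $\sigma>0$ unless $h(\lambda_l)V_l=0$ a.s.\ for every $l$. In the lattice case, $D$ may be the whole circle. Then $q=0$, and the proof shows that $M_n^{-1/\alpha}(Z_n(x_n)-H_n(x_n))$ is bounded in $L_1$. Tangential solutions of $|\psi|=1$ are not treated here, and optimality of the centering is proved only in the setting of Theorem \ref{Thm:conditional}.
\end{Rem}

\subsection{Related literature}

The first correction to the local limit theorem for the branching random walk was conjectured by R\'ev\'esz \cite{Revesz:1994} and established by Chen \cite{Chen:2001}. Gr\"ubel and Kabluchko \cite{Gruebel+Kabluchko:2017} obtained the complete Edgeworth expansion for lattice walks. Its coefficients involve the derivatives of $W$ at one real point, and its relative error is $o(n^{-j})$ for any prescribed $j$. In Theorem \ref{Thm:one point} the relative error is $e^{-(1-1/\alpha)In+o(n)}$, and its law is determined. The use of complex martingales and Fourier inversion for counting particles is due to Biggins \cite{Biggins:1992}.

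The fluctuations of a single martingale were studied in \cite{Heyde:1971} for the Galton--Watson process, in \cite{Iksanov+Kabluchko:2016,IKM:2019} for real parameters, and in \cite{Hartung+Klimovsky:2018,IKM:2020} for complex ones. For the derivative martingale see \cite{BIM:2021,Maillard+Pain:2019}, and for recent work on branching Brownian motion see \cite{Chen+Pain:2026}.

Subtracting all modes that grow faster than the square root of the population is an established idea. It appears for multitype Galton--Watson processes in \cite{Kesten+Stigum:1966}, for branching Markov processes with discrete spectrum in \cite{Adamczak+Milos:2015,Ren+Song+Zhang:2014}, and for Crump--Mode--Jagers processes in \cite{IKM:2024,Janson:2018}. The closest result to ours is that of Iksanov, Kolesko and Meiners \cite{IKM:2024}. In these works only finitely many modes are subtracted. Here the modes form a continuum that crosses the critical growth rate, and the crossing causes the new effects.

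The way in which two conjugate zeros of a symbol produce a Cauchy kernel and a free field is familiar from the liquid phase of dimer models \cite{KOS:2006}. Our proofs also use the truncation argument of \cite{IKM:2019}, the principle of conditioning \cite{Jakubowski:1986}, and a likelihood ratio expansion in the spirit of Le Cam's local asymptotic normality.

\subsection{Heuristics}

The normalized Fourier coefficient $A_n(\eta)\defeq\psi(\eta)^nW_n(\theta+\imag\eta)$ of the $n$th generation satisfies
\[
A_{n+1}(\eta)=\psi(\eta)A_n(\eta)+\text{noise of order }W(\alpha\theta)^{1/\alpha}.
\]
If $|\psi(\eta)|<1$, this autoregression approaches a stationary regime. If $|\psi(\eta)|>1$, it does so after $\psi(\eta)^nW(\theta+\imag\eta)$ has been subtracted. For $\eta=0$, this is the theorem of \cite{IKM:2019}. Doing the subtraction for all $\eta\in D$ leads to \eqref{eq:H}.

For $\alpha=2$, the stationary variance is proportional to $|1-|\psi(\eta)|^2|^{-1}$, which is not integrable at $\pm\eta_l$. The relevant particles occupy a window of width $\sqrt n$. This cuts off the singularity at distance $n^{-1/2}$ and gives the factor $\log n$.

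Thus only frequencies near $\pm\eta_l$ matter, and $R\approx2\Real\sum_l\omega_l\Phi_l$ with slowly varying $\Phi_l$. Expanding $\psi$ to first order at $\eta_l$ turns the autoregression into
\[
(\partial_t-\tau_l\partial_y)\Phi_l=\text{noise}.
\]
As $\tau_l$ is not real, this is the inhomogeneous Cauchy--Riemann equation in the coordinate $w_l$. For complex Gaussian white noise, its solution is a complex free field.

\subsection{Examples}

Suppose that every particle has two children, which independently move by $0$ or $1$ with probability $\frac12$ each. Up to a change of coordinates, this is the binary simple branching random walk. Here $m(\lambda)=1+e^{-\lambda}$. With $\alpha=2$, the assumptions of all three theorems hold for every $\theta\in\R$, and $a=(1+e^{2\theta})^{-1}$ ranges over $(0,1)$. One finds $D=(-\frac\pi2,\frac\pi2)$, $\E[|V_1|^2]=\frac12$ and $\Imag\tau_1=\sqrt{a(1-a)}$. Hence, with $\lambda=\theta+\imag\eta$,
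\[
\frac{1}{\sqrt{Z_n(x_n)\log n}}\bigg(Z_n(x_n)-\frac1{2\pi}\int_{-\pi/2}^{\pi/2}W(\lambda)(1+e^{-\lambda})^ne^{\lambda x_n}\,\dd\eta\bigg)
\]
is asymptotically centered normal with variance $1/(4\pi\sqrt{a(1-a)})$.

Now let the displacements be independent standard normal variables, independent of $N$. Then $m(\lambda)=\E[N]e^{\lambda^2/2}$ and $a=-\alpha\theta$. Take any velocity with $a^2<2\log\E[N]$. Condition (A3) holds with $q=1$, $\tau_1=\lambda_1$ and
\[
\eta_1^2=(\alpha-1)\big(\tfrac2\alpha\log\E[N]-\theta^2\big).
\]
Each of $Q$, $V_1$ and $W_1(\alpha\theta)$ is a positive multiple of $N$ plus a square-integrable variable. So (A1)--(A4) hold with $\alpha=2$ if $\E[N^2]<\infty$, and with $\alpha<2$ if $\Prob(N>x)\sim cx^{-\alpha}$ for some $c>0$. The latter is the basic example of \cite{IKM:2019}, where the limit for the martingale is spectrally positive. For the particle numbers, $\U$ is the unit circle, and the limit $U$ is nondegenerate and symmetric.

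\section{A Cauchy representation of the remainder}

All three theorems rest on a representation of $R$ as a discrete Cauchy transform of the reproduction noise. For a particle $u$, put
\[
p_u\defeq(|u|,S(u)),\qquad Y_u\defeq m(\alpha\theta)^{-|u|/\alpha}e^{-\theta S(u)},
\]
and let $Q(u)$ and $V_l(u)$ be the variables $Q$ and $V_l$ computed from $\cZ(u)$. We extend the notation to negative indices by $\eta_{-l}\defeq-\eta_l$. This conjugates each of $\tau_l$, $c_l$, $V_l$, $w_l$ and $\omega_l$. For $p\in\R^2$, let
\[
\br p\defeq1+|p|,\qquad L_l(p)\defeq\frac{\bar w_l(p)}{1+|w_l(p)|^2}.
\]
Since $|w_l(p)|$ is comparable to $|p|$, we have $L_l(p)=1/w_l(p)+O(|p|^{-3})$ at infinity, and the gradient of $L_l$ is $O(\br p^{-2})$. From now on, $C$ denotes a constant whose value may change.

\begin{Theorem}\label{Thm:representation}
Suppose that (A1)--(A3) hold. For $\eta\in D$, the martingale $W_n(\theta+\imag\eta)$ converges a.s.\ and in $L_1$, and $\int_D\E[|W(\theta+\imag\eta)|]\,\dd\eta<\infty$. For every $p\in\N_0\times\G$,
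\begin{equation}\label{eq:representation}
R(p)=K(p)+\sum_uY_u\bigg(\sum_{0<|l|\le q}c_l\,\omega_l(p-p_u)L_l(p-p_u)V_l(u)+\varepsilon(p-p_u,\cZ(u))\bigg).
\end{equation}
The sum extends over the particles of all generations and converges in $L_1$. The functions $K$ and $\varepsilon$ are deterministic and satisfy, for all $p\in\X$,
\[
|K(p)|\le C\br p^{-1},\qquad\E[\varepsilon(p,\cZ)]=0,\qquad|\varepsilon(p,\cZ)|\le CQ\br p^{-2}.
\]
\end{Theorem}

\begin{Rem}
Together with Lemma \ref{Lem:moment} below, the theorem gives $\sup_p\E[|R(p)|]<\infty$. Thus \eqref{eq:H} is an explicit formula for $Z_n(x)$ whose mean error is at most $C(m(\alpha\theta)^ne^{\alpha\theta x})^{1/\alpha}$ for all $n$ and $x$.
\end{Rem}

We prove Theorem \ref{Thm:representation} in Section \ref{sec:representation}. Theorems \ref{Thm:one point} and \ref{Thm:field} are deduced from it in Section \ref{sec:limits}, and Section \ref{sec:conditional} contains the proof of Theorem \ref{Thm:conditional}.

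\section{Proof of Theorem \ref{Thm:representation}}\label{sec:representation}

Let $(S_k)_{k\in\N_0}$ be the random walk with step distribution $e^{-\alpha\theta x}\mu(\dd x)/m(\alpha\theta)$, started at $0$. Its steps have mean $a$ and variance $s^2$. For a measurable function $F$ on $\X$, define $\|F\|$ by
\[
\|F\|^\alpha\defeq\E\Big[\sum_uY_u^\alpha|F(p_u)|^\alpha\Big]=\sum_{k\ge0}\E\big[|F(k,S_k)|^\alpha\big].
\]
The second equality is the many-to-one formula.

\begin{Lemma}\label{Lem:moment}
Let $\xi$ be a measurable complex function with $\E[\xi(p,\cZ)]=0$ and $|\xi(p,\cZ)|\le F(p)Q$ for all $p$. If $\|F\|<\infty$, then $\sum_uY_u\xi(p_u,\cZ(u))$ converges unconditionally in $L_1$, and its $L_1$-norm is at most $C\|F\|$.
\end{Lemma}

\begin{proof}
Consider first a finite set of Ulam--Harris labels, with $Y_u\defeq0$ for labels not in the population. Ordered by generation, the summands are martingale differences. If $\alpha=2$, the bound follows from their orthogonality.

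If $\alpha<2$, then (A2) gives, for all $A,x>0$,
\[
\E\big[(AQ)^2\1_{\{AQ\le x\}}\big]\le CA^\alpha x^{2-\alpha},\qquad
\E\big[AQ\1_{\{AQ>x\}}\big]\le CA^\alpha x^{1-\alpha}.
\]
Split each summand according to whether $Y_uF(p_u)Q(u)\le x$, and center both parts conditionally on $\F_{|u|}$. Use orthogonality for the first parts and the triangle inequality for the second. The $L_1$-norm of the sum is then at most
\[
C\big(x^{2-\alpha}\|F\|^\alpha\big)^{1/2}+Cx^{1-\alpha}\|F\|^\alpha,
\]
and we take $x=\|F\|$. In both cases, $\|F\|^\alpha$ may be replaced by the part of it that comes from the chosen labels. This verifies the Cauchy criterion.
\end{proof}

Put $\tilde\mu(\dd z)\defeq m(\alpha\theta)^{-1/\alpha}e^{-\theta z}\mu(\dd z)$ and $f(z)\defeq e^{-\theta z}\1_{[0,1)}(-z)$ for $z\in\G$. Their Fourier transforms, taken with the kernel $e^{-\imag\eta z}$, are $\psi(\eta)$ and $h(\theta+\imag\eta)$. For $(j,z)\in\X$, define
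\begin{equation}\label{eq:K}
K(j,z)\defeq\1_{\{j\ge0\}}(\tilde\mu^{*j}*f)(z)-\frac1{2\pi}\int_Dh(\theta+\imag\eta)\psi(\eta)^je^{\imag\eta z}\,\dd\eta.
\end{equation}

\begin{Lemma}\label{Lem:kernel}
Uniformly in $p\in\X$,
\[
K(p)=\sum_{0<|l|\le q}c_l\,\omega_l(p)L_l(p)+O(\br p^{-2}).
\]
\end{Lemma}

\begin{proof}
Write $p=(j,z)$. Both sides are locally bounded, so we may assume $|p|\ge1$.

\smallskip\noindent{\sc High frequencies}.
In the lattice case, put $\chi\defeq1$. In the continuous case, let $\chi$ be smooth, compactly supported and equal to $1$ near $\{|\psi|\ge\frac12\}$. We claim that
\begin{equation}\label{eq:K reduced}
K(p)=\pm\frac1{2\pi}\int_{D_j}\chi(\eta)h(\theta+\imag\eta)\psi(\eta)^je^{\imag\eta z}\,\dd\eta+O(\br p^{-2}).
\end{equation}
Here $D_j\defeq\hat\G\setminus D$ and the sign is $+$ if $j\ge0$, while $D_j\defeq D$ and the sign is $-$ if $j<0$.

Only the continuous case with $j\ge0$ needs an argument. The error is then $\tilde\mu^{*j}*f_0(z)$, where $f_0\defeq f-\check\chi*f$ and $\check\chi$ is the inverse Fourier transform of $\chi$. Note that $f_0(z)=O((1+|z|)^{-2})$. Write $\tilde\mu=\mu_1+\mu_2$, where $\mu_1$ has a smooth, compactly supported density and $\int(1+|y|)^2|\mu_2|(\dd y)\le\frac12$. Then
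\[
|\mu_2^{*j}*f_0(z)|\le C2^{-j}(1+|z|)^{-2}.
\]
The function $(\tilde\mu^{*j}-\mu_2^{*j})*f_0$ is continuous, and its Fourier transform is
\[
(1-\chi)\,h(\theta+\imag\,\cdot)\,\hat\mu_1\sum_{0\le i<j}\psi^i\hat\mu_2^{\,j-1-i}.
\]
This transform and its first two derivatives have $L_1$-norms $O(j^32^{-j})$, because $\hat\mu_1$ is a Schwartz function. So the function is $O(j^32^{-j}(1+|z|)^{-2})$, and \eqref{eq:K reduced} follows.

\smallskip\noindent{\sc Frequencies away from $\partial D$}.
Write $\chi=\chi_0+\sum_{l\ne0}\chi_l$, where $\chi_l$ is smooth, equal to $1$ near $\eta_l$ and supported in a small neighborhood of $\eta_l$. The function $\chi_0\1_{D_j}$ is smooth. On its support, $\psi^j$ and its first two derivatives decay exponentially in $|j|$. Two integrations by parts show that $\chi_0$ contributes $O(\br p^{-2})$ to \eqref{eq:K reduced}.

\smallskip\noindent{\sc Frequencies near $\eta_l$}.
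Here the integrand is $Ae^B$, where $A(\eta)=\chi_l(\eta)h(\theta+\imag\eta)/(2\pi)$ and $B(\eta)=j\log\psi(\eta)+\imag\eta z$. We have $|e^B|\le1$ on $D_j$ and
\[
B'(\eta)=\imag\Big(z+j\,\frac{m'}{m}(\theta+\imag\eta)\Big).
\]
The imaginary part of $m'/m$ is bounded away from zero on the support of $\chi_l$. Hence $|B'|\ge|p|/C$ there, while $|B''|+|B'''|\le C|p|$. In the identity
\[
\int Ae^B=\Big[\frac A{B'}e^B\Big]-\Big[\frac{(A/B')'}{B'}e^B\Big]+\int\Big(\frac{(A/B')'}{B'}\Big)'e^B,
\]
the last two terms are therefore $O(|p|^{-2})$. Only the endpoint $\eta_l$ contributes to the first term.

Suppose that $\Imag\tau_l>0$, so that $D$ lies to the left of $\eta_l$. If $j\ge0$, then $\eta_l$ is a lower endpoint and the sign in \eqref{eq:K reduced} is $+$. If $j<0$, then it is an upper endpoint and the sign is $-$. In both cases we obtain $-(Ae^B/B')(\eta_l)=c_l\omega_l(p)/w_l(p)$. If $\Imag\tau_l<0$, the sign of the boundary term is reversed, in agreement with \eqref{eq:constants}.
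\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:representation}]
Let $\eta\in D$ and $\lambda=\theta+\imag\eta$. The contribution of a particle $u$ to the increment $W_{|u|+1}(\lambda)-W_{|u|}(\lambda)$ is conditionally centered and bounded by $CY_u|\psi(\eta)|^{-|u|}Q(u)$. By Lemma \ref{Lem:moment}, the martingale converges in $L_1$, hence a.s., and
\[
\E\big[|W(\lambda)-W_k(\lambda)|\big]\le C|\psi(\eta)|^{-k}\big(1-|\psi(\eta)|^{-\alpha}\big)^{-1/\alpha}.
\]
The right-hand side is integrable over $D$ by (A3), since $\alpha>1$.

Thus $R(p)$ is integrable for $p=(n,x)$, and $\E[R(p)|\F_k]\to R(p)$ in $L_1$. The branching property, the identity $\E[W(\lambda)|\F_k]=W_k(\lambda)$ and \eqref{eq:K} give
\[
\E[R(p)|\F_k]=\sum_{|u|=k}Y_uK(p-p_u)+\1_{\{k>n\}}m(\alpha\theta)^{-n/\alpha}e^{-\theta x}Z_n(x).
\]
For $k=0$, this equals $K(p)$. The last term is predictable. So the increment from $k$ to $k+1$ is
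\[
\sum_{|u|=k}Y_u\int K\big(p-p_u-(1,z)\big)\,\zeta_u(\dd z),\qquad
\zeta_u(\dd z)\defeq\frac{e^{-\theta z}(\cZ(u)-\mu)(\dd z)}{m(\alpha\theta)^{1/\alpha}}.
\]
By Lemma \ref{Lem:kernel} and the bound on the gradient of $L_l$, we have for $p'\in\X$
\[
K\big(p'-(1,z)\big)=\sum_{0<|l|\le q}c_l\,\omega_l(p')L_l(p')\frac{e^{-\imag\eta_lz}}{\psi(\eta_l)}+O\big((1+z^2)\br{p'}^{-2}\big).
\]
(If $|(1,z)|>|p'|/2$, this only uses that all terms are bounded.) Finally,
\[
\int\frac{e^{-\imag\eta_lz}}{\psi(\eta_l)}\,\zeta_u(\dd z)=V_l(u),\qquad\int(1+z^2)\,|\zeta_u|(\dd z)\le CQ(u).
\]
This gives \eqref{eq:representation} and the properties of $K$ and $\varepsilon$. The series converges by Lemma \ref{Lem:moment}, because $\|\br{p-\cdot}^{-1}\|^\alpha\le\sum_k(1+|k-n|)^{-\alpha}\le C$.
\end{proof}

\section{Proof of Theorems \ref{Thm:one point} and \ref{Thm:field}}\label{sec:limits}

From now on, $W$ and $W_k$ stand for $W(\alpha\theta)$ and $W_k(\alpha\theta)$. We need a local law of large numbers for the measures $\nu_k\defeq\sum_{|u|=k}Y_u^\alpha\delta_{S(u)}$. It is a variant of Biggins' theorem \cite{Biggins:1992}, and we include the short proof. Let $\phi(k,\cdot)$ be the normal density with mean $ak$ and variance $s^2k$.

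\begin{Lemma}\label{Lem:LLN}
Let $\mathcal K$ be a compact subset of $C[0,1]$. As $k\to\infty$,
\[
\sqrt k\,\sup_{f\in\mathcal K,\,y\in\G}\bigg|\int_{[y,y+1)}f(x-y)\,\nu_k(\dd x)-W\phi(k,y)\int_{[0,1)\cap\G}f(x)\,\dd x\bigg|\to0\quad\text{in }L_1.
\]
\end{Lemma}

\begin{proof}
Let $\chi(\eta)\defeq\E[e^{-\imag\eta S_1}]$ and $\hat\nu_k(\eta)\defeq\int e^{-\imag\eta x}\nu_k(\dd x)$. Given $\F_i$, the difference $\hat\nu_{i+1}(\eta)-\chi(\eta)\hat\nu_i(\eta)$ is a sum of independent centered terms. The term of $u$ is bounded by $Y_u^\alpha$ times a copy of $W_1+1$. By (A1) and the von Bahr--Esseen inequality \cite{vonBahr+Esseen:1965}, the $L_\gamma$-norm of the difference is at most $C\delta^i$ for some $\delta<1$.

Let $B\subset\hat\G$ be compact. Since $\int_B|\chi|^j\le C(j+1)^{-1/2}$, we get for $j<k$
\[
\sqrt k\int_B\E\big[|\hat\nu_k-\chi^{k-j}\hat\nu_j|\big]\le C\sum_{j\le i<k}\delta^i\sqrt{\frac k{k-i}}\le C\sum_{i\ge j}\delta^i\sqrt{i+1}.
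\]
For fixed $j$, the measures $\sqrt k\,|\chi(\eta)|^{k-j}\dd\eta$ on $B$ have bounded mass and concentrate at $0$. Therefore
\[
\limsup_{k\to\infty}\sqrt k\int_B\E\big[|\chi^{k-j}\hat\nu_j-W\chi^k|\big]\le C\,\E[|W_j-W|].
\]
Letting $j\to\infty$ gives $\sqrt k\int_B\E[|\hat\nu_k-W\chi^k|]\to0$.

Now apply Fourier inversion and the classical local limit theorem. They yield the analog of the assertion for any single continuous integrable function on $\G$ whose Fourier transform has compact support. This settles the lattice case. In the continuous case, a real function $f\1_{[0,1)}$ lies between two such functions whose integrals are arbitrarily close, so the assertion holds for each $f$. A finite net in $\mathcal K$ and the case $f=1$ give the uniformity in $f$.
\end{proof}

In particular, $\Prob(y\le S_k<y+1)\le C(k+1)^{-1/2}$ for all $y$ and $k$. We shall use the following two estimates, valid for $1\le r\le n$:
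\begin{align}
\big\|\br{\cdot-o_n}^{-1}\1_{\{|\cdot-o_n|>r\}}\big\|^\alpha&\le Cr^{1-\alpha},\label{eq:norm1}\\
\big\|(r+|\cdot-o_n|)^{-2}\big\|^\alpha&\le Cn^{-1/2}r^{2-2\alpha}.\label{eq:norm2}
\end{align}
For \eqref{eq:norm1}, bound the contribution of generation $k$ by $(r\vee|k-n|)^{-\alpha}$. For \eqref{eq:norm2}, use the concentration bound when $k\ge n/2$. The earlier generations contribute $O(n^{1-2\alpha})$.

For $F:\X\to\C^q$, put
\[
T(F)\defeq\sum_uY_u\Real\sum_{l=1}^q\bar\omega_l(p_u)F_l(p_u)V_l(u).
\]
By Lemma \ref{Lem:moment}, $\E[|T(F)|]\le C\|F\|$.

\begin{Lemma}\label{Lem:limit}
Let $F_n:\X\to\C^q$ be measurable and vanish outside a disc of radius $O(\sqrt n)$ around $o_n$. Suppose that
\begin{equation}\label{eq:slow}
\sum_{p\in\Z^2}|F_n(p)|^\alpha=O(\sqrt n),\qquad
\sum_{p\in\Z^2}\,\sup_{|p'-p|\le2}|F_n(p')-F_n(p)|^\alpha=o(\sqrt n),
\end{equation}
and that $\int_\X\Psi(F_n(p))\phi(p)\,\dd p\to J$. Then
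\[
\E\big[e^{\imag T(F_n)}\,\big|\,\F_{\lfloor n/2\rfloor}\big]\to e^{-JW}\quad\text{in probability.}
\]
\end{Lemma}

\begin{proof}
By continuity and homogeneity, for each $\delta>0$ there is a constant $C_\delta$ with
\begin{equation}\label{eq:modulus}
|\Psi_0(z)-\Psi_0(z')|\le\delta|z|^\alpha+C_\delta|z-z'|^\alpha,\qquad z,z'\in\C^q.
\end{equation}

\smallskip\noindent{\sc Averaging over the phases}.
We first show that
\begin{equation}\label{eq:average}
\int_\X\Psi_0\big(\bar\omega(p)F_n(p)\big)\phi(p)\,\dd p\to J.
\end{equation}
Substitute $p+p'$ for $p$. By \eqref{eq:slow}, \eqref{eq:modulus} and the smoothness of $\phi$, the integral equals
\[
\int_\X\Psi_0\big(\bar\omega(p+p')F_n(p)\big)\phi(p)\,\dd p+o(1),
\]
uniformly for $p'$ in bounded subsets of $\X$. Average over $p'\in[0,A)^2\cap\X$. By Weyl's equidistribution theorem, the average of $\Psi_0(\bar\omega(p+p')z)$ tends to $\Psi(z)$ as $A\to\infty$, uniformly in $p$ and $|z|\le1$. This proves \eqref{eq:average}.

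\smallskip\noindent{\sc The conditional characteristic functions}.
Let $1-\Psi_u$ be the characteristic function at $1$, given $\F_{|u|}$, of the term of $u$ in $T(F_n)$. By (A1), $\E[\sum_{|u|\ge n/2}Y_u^{\alpha\gamma}]$ is exponentially small. By \eqref{eq:slow}, $\sup|F_n|=O(n^{1/(2\alpha)})$. Hence $\sup_uY_u|F_n(p_u)|\to0$ in probability. Moreover, $\|F_n\|=O(1)$. So $\sum_u|\Psi_u|$ is tight, $\sup_u|\Psi_u|\to0$ in probability and, by \eqref{eq:Psi0},
\[
\sum_u\Psi_u=\sum_uY_u^\alpha\,\Psi_0\big(\bar\omega(p_u)F_n(p_u)\big)+o_\Prob(1).
\]
By \eqref{eq:slow} and \eqref{eq:modulus}, we may replace $F_n$ on each cell $\{k\}\times[y,y+1)$, $(k,y)\in\Z^2$, by $F_n(k,y)$, both here and in \eqref{eq:average}. The functions $x\mapsto\Psi_0((e^{-\imag\eta_lx}z_l)_l)$, $|z|=1$, form a compact subset of $C[0,1]$. Lemma \ref{Lem:LLN} therefore evaluates the sum over each cell, with an error $o_\Prob(n^{-1/2})|F_n(k,y)|^\alpha$ that is uniform in the cell. With \eqref{eq:average}, we obtain $\sum_u\Psi_u\to JW$. Consequently,
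\[
\Pi_n\defeq\prod_u(1-\Psi_u)\to e^{-JW}\quad\text{in probability.}
\]

\smallskip\noindent{\sc Conclusion}.
Put $\Theta_n\defeq\exp(-JW_{\lfloor n/2\rfloor})$, and note that $\Real J\ge0$. Fix $\delta\in(0,1)$. Let $T'$ and $\Pi'$ be the sum $T(F_n)$ and the product $\Pi_n$, restricted to the generations $k$ for which $\prod_{|u|\le k}|1-\Psi_u|\ge\delta$. This condition is $\F_k$-measurable, so $\E[e^{\imag T'}/\Pi'\,|\,\F_{\lfloor n/2\rfloor}]=1$. It follows that
\[
\big|\E[e^{\imag T'}|\F_{\lfloor n/2\rfloor}]-\Theta_n\big|\le\delta^{-1}\E\big[|\Pi'-\Theta_n|\,\big|\,\F_{\lfloor n/2\rfloor}\big].
\]
The probability that $|\Theta_n|>2\delta$ and some generation is omitted tends to zero. Thus the assertion holds on $\{|\Theta_n|>2\delta\}$, and we let $\delta\downarrow0$.
\end{proof}

Since $W_{\lfloor n/2\rfloor}\to W$, the conclusion of the lemma yields convergence jointly with $W$. It is preserved under approximation in $L_1$.

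\begin{proof}[Proof of Theorem \ref{Thm:one point}]
Put $B_n\defeq(\kappa_n\log n)^{1/2}$ in case (a) and $B_n\defeq(\kappa_nn^{1-\alpha/2})^{1/\alpha}$ in case (b). The random variable under study is $R(o_n)/B_n$. By Lemma \ref{Lem:moment} and \eqref{eq:norm2} with $r=1$, the terms $K$ and $\varepsilon$ in \eqref{eq:representation} contribute $O(n^{-1/(2\alpha)})=o(B_n)$ in $L_1$. Hence, for $\xi\in\R$, the difference $\xi R(o_n)/B_n-T(F_n)$ tends to zero in $L_1$, where
\begin{equation}\label{eq:Fn one point}
F_{n,l}(p)\defeq-2\xi B_n^{-1}c_l\,\omega_l(o_n)L_l(p-o_n).
\end{equation}
The function $\Psi$ is invariant under $\U$, so the factor $\omega(o_n)$ does not affect $\Psi(F_n)$.

(a) Restrict $F_n$ to the disc of radius $\ell_n\defeq\sqrt n/\log n$ around $o_n$. By the concentration bound and \eqref{eq:norm1} with $r=\sqrt n$, the squared norm of the discarded part is $O(B_n^{-2}n^{-1/2}\log\log n)=o(1)$. The restriction satisfies \eqref{eq:slow}, the second sum being $O(B_n^{-2})$. On the disc, $\phi\sim\kappa_n$ uniformly. The Jacobian of $w_l$ has modulus $|\Imag\tau_l|$, so
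\[
\int_{\{p\in\X:\,|p-o_n|\le\ell_n\}}|L_l(p-o_n)|^2\,\dd p\sim\frac{2\pi\log\ell_n}{|\Imag\tau_l|}\sim\frac{\pi\log n}{|\Imag\tau_l|}.
\]
By \eqref{eq:Psi Gaussian}, Lemma \ref{Lem:limit} applies with
\[
J=\xi^2\sum_{l=1}^q\frac{\pi|c_l|^2\,\E[|V_l|^2]}{|\Imag\tau_l|}=\frac{\xi^2\sigma^2}2.
\]

(b) Restrict $F_n$ to the disc of radius $A\sqrt n$ around $o_n$, where $A\ge1$. By \eqref{eq:norm1}, the discarded part has norm at most $CA^{1/\alpha-1}$. The restriction satisfies \eqref{eq:slow}, the second sum being $O(B_n^{-\alpha})=O(n^{(\alpha-1)/2})$. We have $\sqrt nL_l(\sqrt nv)\to1/w_l(v)$ and $\phi/\kappa_n\to\varrho(v)$ at the point $o_n+\sqrt nv$. Since $|v|^{-\alpha}$ is locally integrable, Lemma \ref{Lem:limit} applies with
\[
J=\int_{\{|v|\le A\}}\Psi\big((-2\xi c_l/w_l(v))_l\big)\varrho(v)\,\dd v.
\]
Finally, let $A\to\infty$. The integral over $\R^2$ converges because $\alpha>1$.
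\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:field}]
Write $r=r_n$, and insert \eqref{eq:representation} into $\Phi_{n,l}(g)$. The term $K$ contributes $O((nb_n)^{-1})=o(1)$. For the term $\varepsilon$, note that
\[
r^{-2}\int_\X\Big|g\Big(\frac{p-o_n}r\Big)\Big|\br{p-p_u}^{-2}\,\dd p\le\frac{C\log r}{(r+|p_u-o_n|)^2}.
\]
By Lemma \ref{Lem:moment} and \eqref{eq:norm2}, it contributes $O(r^{-1}\log r)$ in $L_1$. The wave with index $j$, $0<|j|\le q$, contributes
\begin{equation}\label{eq:wave j}
\frac{c_j}{b_nr}\sum_uY_u\,\bar\omega_j(p_u)\,G_{n,j}\Big(\frac{p_u-o_n}r\Big)V_j(u),
\end{equation}
where
\[
G_{n,j}(v)\defeq r^{-2}\int_\X g\Big(\frac{p-o_n}r\Big)(\omega_j\bar\omega_l)(p)\,rL_j(p-o_n-rv)\,\dd p.
\]

\smallskip\noindent{\sc The near field}.
For $p=o_n+rv'$, the factor $rL_j(r(v'-v))$ is bounded by $C/(r^{-1}+|v'-v|)$. Thus the region $|v'-v|\le\delta$ contributes $O(\delta+r^{-1})$ to $G_{n,j}(v)$. Outside this region, the factor converges uniformly to $1/w_j(v'-v)$. If $j\ne l$, then $\omega_j\bar\omega_l$ is a nontrivial character of $\X$, and its averages over large squares tend to zero. Hence
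\[
G_{n,j}\to\1_{\{j=l\}}\,\cC_lg\quad\text{uniformly on }\{|v|\le A\}
\]
for every $A\ge1$. The indicator of the disc of radius $Ar$ around $o_n$ has norm $O(b_nr)$. On this disc we may therefore replace $G_{n,j}$ by its limit in \eqref{eq:wave j}.

\smallskip\noindent{\sc The far field}.
We always have $|G_{n,j}(v)|\le C\br v^{-1}$. If $\beta=\frac12$, then \eqref{eq:norm1} shows that the particles outside the disc contribute at most $CA^{1/\alpha-1}$ to the $L_1$-norm of \eqref{eq:wave j}.

If $\beta<\frac12$, then $g$ has integral zero. By Poisson summation, $\int_\X g((p-o_n)/r)(\omega_j\bar\omega_l)(p)\,\dd p$ decays faster than any power of $r$, for every $j$. Subtracting from $rL_j(r(v'-v))$ its value at $v'=0$ gives
\[
|G_{n,j}(v)|\le C\br v^{-2}+Cn^{-1}\br v^{-1}.
\]
By \eqref{eq:norm1} and \eqref{eq:norm2}, the particles outside the disc contribute at most $CA^{2/\alpha-2}+o(1)$.

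\smallskip\noindent{\sc The limit}.
We have shown that $\Real\sum_l\Phi_{n,l}(g_l)-T(F_n)$ tends to zero in $L_1$, as $n\to\infty$ and then $A\to\infty$, where
\begin{equation}\label{eq:Fn field}
F_{n,l}(o_n+rv)\defeq(b_nr)^{-1}c_l\,\cC_lg_l(v)\1_{\{|v|\le A\}}.
\end{equation}
The functions $\cC_lg_l$ are smooth, so \eqref{eq:slow} holds. Since $\kappa_nr^2=(b_nr)^\alpha$, Lemma \ref{Lem:limit} applies with $J$ equal to the integral in \eqref{eq:limit field} taken over $\{|v|\le A\}$. Let $A\to\infty$. Linearity in the test functions and the Cram\'er--Wold device give the convergence of the finite-dimensional distributions.

If $\alpha=2$ and $\beta<\frac12$, then \eqref{eq:Psi Gaussian} shows that the $\Phi_l$ are independent circularly symmetric Gaussian fields with $\E[|\Phi_l(g)|^2]=|c_l|^2\,\E[|V_l|^2]\int|\cC_lg|^2$. In the coordinate $w_l$, the function $-\cC_lg$ is $2\partial_w$ applied to the logarithmic potential of $g$. As $g$ has integral zero, Green's formula gives
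\[
\int|\cC_lg|^2=\frac{2\pi}{|\Imag\tau_l|}\iint g(v)\bar g(v')\log\frac1{|w_l(v)-w_l(v')|}\,\dd v\,\dd v'.
\]
This proves \eqref{eq:GFF}.
\end{proof}

\section{Proof of Theorem \ref{Thm:conditional}}\label{sec:conditional}

We shall shift the offspring numbers near $o_n$ in a way that leaves all particle numbers far from $o_n$ unchanged. The likelihood ratio of the shift will identify the conditional Laplace transform of the fluctuation.

For $f:\Z^2\to\C$ and $l=1,\ldots,q$, put
\[
\nabla_lf(k,y)\defeq f(k+1,y)-\sum_z\frac{\mu(\{z\})e^{-\bar\lambda_lz}}{m(\bar\lambda_l)}f(k,y-z).
\]
If $f$ is smooth on $\R^2$, then by Taylor's formula $\nabla_lf$ equals $(\partial_t-\bar\tau_l\partial_y)f$, up to an error bounded by a multiple of the second derivatives of $f$ within a bounded distance.

\begin{Lemma}\label{Lem:conditional}
Let $f_n:\Z^2\to\C^q$ be bounded by a power of $n$ and vanish outside a disc of radius $o(\sqrt n)$ around $o_n$. Suppose that $F_n\defeq(\nabla_lf_{n,l})_{l\le q}$ satisfies the assumptions of Lemma \ref{Lem:limit}. Under the assumptions of Theorem \ref{Thm:conditional}, the conditional law of $T(F_n)$ given $\cG_n$ converges weakly, in probability, to the centered normal law with variance $2JW$.
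\end{Lemma}

\begin{proof}
The event $\Surv$ belongs to $\cG_n$. On its complement, $W=0$ and $T(F_n)=0$ for large $n$. So it suffices to work on $\Surv$. We may also assume that $\cZ$ is not deterministic, since otherwise $V=0$.

\smallskip\noindent{\sc Coordinates}.
Regard $\cZ$ as a random integer-valued function on a finite subset of $\Z$. Fix a possible value $\Delta_0$ of $\cZ$, and a basis $\Delta_1,\ldots,\Delta_d$ of the group generated by the differences of its possible values. Then $\cZ=\Delta_0+\sum_ib_i\Delta_i$ for a random vector $b\in\Z^d$ with finite third moments. The support of $b$ contains $0$ and generates $\Z^d$. Let $\bar b$ be its mean and $\Sigma$ its covariance matrix, which is invertible.

Let $P_M$ be the mass function of the sum of $M$ independent copies of $b$, with $P_M\defeq0$ for $M<0$. The lattice local limit theorem \cite[Theorem 22.1]{Bhattacharya+Rao:1976} states that
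\begin{equation}\label{eq:LCLT}
\sup_{B\in\Z^d}\Big|M^{d/2}P_M(B)-\phi_\Sigma\Big(\frac{B-M\bar b}{\sqrt M}\Big)\Big|=O(M^{-1/2}),
\end{equation}
where $\phi_\Sigma$ is the centered normal density with covariance matrix $\Sigma$.

For $p=(k,y)$, write $Z(p)\defeq Z_k(y)$ and $Y(p)\defeq m(2\theta)^{-k/2}e^{-\theta y}$. Let $B(p)$ be the sum of the vectors $b(u)$ over the particles with $p_u=p$. With $*$ denoting convolution in the space variable,
\begin{equation}\label{eq:recursion}
Z(k+1,\cdot)=Z(k,\cdot)*\Delta_0+\sum_{i=1}^dB_i(k,\cdot)*\Delta_i.
\end{equation}
So the array $(B(k,y))_{k\le2n,\,y\in\Z}$ determines $Z$ up to generation $2n+1$. The probability of a given array is $\prod_pP_{Z(p)}(B(p))$.

Define $\hat\Delta_l\in\C^d$ by $\hat\Delta_{l,i}\defeq\sum_z\Delta_i(z)e^{-\lambda_lz}/m(\lambda_l)$. Then $V_l=(b-\bar b)\cdot\hat\Delta_l$, and therefore
\begin{equation}\label{eq:T in B}
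T(F_n)=\sum_pY\,A\cdot(B-Z\bar b),\qquad A\defeq\Real\sum_{l=1}^q\bar\omega_lF_{n,l}\hat\Delta_l.
\end{equation}
Here and below we suppress the argument $p$. Note that $\frac12A\cdot\Sigma A=\Psi_0(\bar\omega F_n)$.

\smallskip\noindent{\sc The shift}.
Let $G:\Z^2\to\Z^d$ be the coordinatewise integer part of
\[
\frac{\kappa_n}Y\Real\sum_{l=1}^q\frac{\bar\omega_lf_{n,l}}{m(\bar\lambda_l)}\,\Sigma\hat\Delta_l.
\]
Define the deterministic integer arrays $\delta Z\defeq\sum_iG_i*\Delta_i$ and
\[
\delta B_i(k,\cdot)\defeq G_i(k+1,\cdot)-G_i(k,\cdot)*\Delta_0+\sum_{j=1}^d\big(\lfloor\bar b_iG_j(k,\cdot)\rfloor-\lfloor\bar b_jG_i(k,\cdot)\rfloor\big)*\Delta_j.
\]
By antisymmetry, the last sum does not contribute to $\sum_i\delta B_i*\Delta_i$. Thus $(\delta Z,\delta B)$ satisfies \eqref{eq:recursion}, and replacing $B$ by $B+\delta B$ replaces $Z$ by $Z+\delta Z$. Both increments vanish outside a disc of radius $o(\sqrt n)$ around $o_n$. Put
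\[
\Lambda_n\defeq\prod_p\frac{P_{Z+\delta Z}(B+\delta B)}{P_Z(B)}.
\]
The shift is injective, and for large $n$ it preserves the variables that generate $\cG_n$ up to generation $2n+1$. Sum over all arrays with prescribed values of these variables, and use the Markov property for the later generations. This gives
\begin{equation}\label{eq:likelihood}
\E[\Lambda_n|\cG_n]\le1.
\end{equation}

Since $\mu=\Delta_0+\sum_j\bar b_j\Delta_j$, the definition of $\delta B$ yields
\[
(\delta B-\bar b\,\delta Z)(k,\cdot)=G(k+1,\cdot)-G(k,\cdot)*\mu+O(1).
\]
Moreover, $\bar\omega_l/Y=m(\bar\lambda_l)^ke^{\bar\lambda_ly}$ at $(k,y)$. By the definition of $\nabla_l$, we conclude that
\begin{equation}\label{eq:net shift}
\delta B-\bar b\,\delta Z=\frac{\kappa_n}Y\,\Sigma A+O(1).
\end{equation}

\smallskip\noindent{\sc Expansion of the likelihood ratio}.
At most $n$ sites contribute to $\Lambda_n$. By Lemma \ref{Lem:LLN}, uniformly over these sites,
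\begin{equation}\label{eq:Z uniform}
Y^2Z/\kappa_n\to W\quad\text{in probability.}
\end{equation}
On $\Surv$, the following hold at all these sites, with probability tending to one.
\begin{itemize}
\item We have $Z\ge e^{In/2}$ and $|\delta Z|\le n^C\sqrt Z$, by \eqref{eq:Z uniform}.
\item We have $|B-Z\bar b|\le\sqrt Z\log n$, by the Berry--Esseen theorem, applied conditionally on the past, and a union bound.
\item We have $|\delta B-\bar b\,\delta Z|\le\sqrt Z\log n$, by \eqref{eq:net shift}, \eqref{eq:Z uniform} and $\kappa_n\sup|F_n|^2=O(1)$.
\end{itemize}
So the values of $\phi_\Sigma$ that arise from \eqref{eq:LCLT} are at least $e^{-C(\log n)^2}$. The error in \eqref{eq:LCLT}, the ratio $\delta Z/Z$ and the effect of the term $O(1)$ in \eqref{eq:net shift} are all exponentially small. Hence
\[
\log\Lambda_n=-\sum_p\frac{\kappa_n}{Y^2Z}\Big(Y\,A\cdot(B-Z\bar b)+\frac{\kappa_n}2A\cdot\Sigma A\Big)+o_\Prob(1).
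\]
By \eqref{eq:average} and \eqref{eq:Z uniform}, the quadratic terms contribute $-J/W+o_\Prob(1)$. In the linear terms, replace $\kappa_n/(Y^2Z)$ by $1/W_{\lfloor n/2\rfloor}$. With terms at empty sites read as zero, the error is a sum of martingale differences indexed by the generation. By \eqref{eq:slow} and \eqref{eq:Z uniform}, the sum of their conditional variances tends to zero in probability, and so does the error. In view of \eqref{eq:T in B},
\begin{equation}\label{eq:LAN}
\log\Lambda_n=-\frac{T(F_n)+J}W+o_\Prob(1)\quad\text{on }\Surv.
\end{equation}

\smallskip\noindent{\sc Identification of the conditional law}.
Let $\mathcal L_n$ be the conditional law of $T(F_n)$ given $\cG_n$. The variables $T(F_n)$ are tight, and hence so are the pairs $(W,\mathcal L_n)$. Let $(W,\mathcal L)$ be a subsequential limit in distribution under $\Prob(\cdot|\Surv)$.

Fix $t\in\R$, and apply \eqref{eq:likelihood} and \eqref{eq:LAN} to $tf_n$. For every $M>0$, on $\Surv$,
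\[
\int\big(e^{-(tx+t^2J)/W}\wedge M\big)\,\mathcal L_n(\dd x)\le1+o_\Prob(1).
\]
Passing to the limit and letting $M\to\infty$, we get
\[
\int e^{-(tx+t^2J)/W}\mathcal L(\dd x)\le1\quad\text{a.s.}
\]
By Lemma \ref{Lem:limit}, $\E[\mathcal L|W]$ is the centered normal law with variance $2JW$. The integral therefore has expectation $1$, so it equals $1$ a.s. This holds simultaneously for all rational $t$, which identifies $\mathcal L$ as that normal law. As the limit is a continuous function of $W$, the convergence holds in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:conditional}]
Recall that $\E[|T(F)|]\le C\|F\|$. By Lemma \ref{Lem:conditional}, it suffices to approximate the functions \eqref{eq:Fn one point} and \eqref{eq:Fn field}, in the norm $\|\cdot\|$, by functions of the form considered there.

We start with \eqref{eq:Fn one point}. A direct calculation gives
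\[
(\partial_t-\bar\tau_l\partial_y)\log(1+|w_l|^2)=(\tau_l-\bar\tau_l)L_l.
\]
Let $\chi$ be smooth, compactly supported and equal to $1$ near the closed unit disc. With $\ell_n=\sqrt n/\log n$ as before, put
\[
f_{n,l}(o_n+p)\defeq-\frac{2\xi c_l\,\omega_l(o_n)}{B_n(\tau_l-\bar\tau_l)}\,\chi\Big(\frac p{\ell_n}\Big)\log\frac{1+|w_l(p)|^2}{\ell_n^2}.
\]
For $|p|\le\ell_n$, we have $\nabla_lf_{n,l}-F_{n,l}=O(B_n^{-1}\br p^{-2})$ at $o_n+p$. For $|p|>\ell_n$, the function $\nabla_lf_{n,l}$ is $O(B_n^{-1}\ell_n^{-1})$, and it is nonzero at only $O(\ell_n^2)$ sites. So the sum of the squared differences between $\nabla_lf_{n,l}$ and the restriction of $F_{n,l}$ to the disc of radius $\ell_n$ is $O(B_n^{-2})=o(\sqrt n)$. Thus the norm of the difference tends to zero, and Lemma \ref{Lem:conditional} applies with $J=\xi^2\sigma^2/2$.

We turn to \eqref{eq:Fn field} with $\beta<\frac12$. The symbol of $\partial_t-\bar\tau_l\partial_y$ vanishes only at the origin. Hence this operator maps the smooth compactly supported functions onto a dense subspace of $L_2(\R^2)$. Given $\delta>0$, choose such a function $f_l$ whose image is within $L_2$-distance $\delta$ of $c_l\,\cC_lg_l\1_{\{|\cdot|\le A\}}$. Put
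\[
f_{n,l}(o_n+r_nv)\defeq b_n^{-1}f_l(v).
\]
Since $r_n=o(\sqrt n)$, Lemma \ref{Lem:conditional} applies to $f_n$. By the concentration bound and convergence of Riemann sums,
\[
\limsup_{n\to\infty}\|\nabla_lf_{n,l}-F_{n,l}\|\le C\delta.
\]
By \eqref{eq:Psi Gaussian}, the constant $J$ depends continuously on the limiting kernels in $L_2(\R^2)$. Letting $\delta\downarrow0$ and then $A\to\infty$ shows that the conditional characteristic functions converge in probability to the required limit.
\end{proof}

\end{document}
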